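\documentclass[11pt,oneside]{amsart}
\usepackage{fullpage,amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\DL}{DL}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\Ch}{Ch}
\DeclareMathOperator{\Tr}{Tr}
\newcommand{\kb}{{\bar k}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cU}{\mathcal{U}}

\title{Degrees of unitary Deligne--Lusztig varieties via the Whitney formula}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Li's degree formula for unitary Deligne--Lusztig varieties. By the Whitney formula, the top power of the Pl\"ucker class is an explicit multiple of the top Chern class of the universal quotient bundle. The latter counts the Lagrangian subspaces of a finite hermitian space.
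\end{abstract}

\maketitle

\section{Introduction}

\subsection{Degrees of unitary Deligne--Lusztig varieties}
Let $q$ be a prime power, and put $k_0=\mathbb{F}_q$ and $k=\mathbb{F}_{q^2}$. Fix a nondegenerate $k/k_0$-hermitian space $V$ of odd dimension $2d+1$. The condition $U^\perp\subseteq U$ cuts out a closed subscheme $\DL(V)$ of the Grassmannian $\Gr_{d+1}(V)$, called the \emph{unitary Deligne--Lusztig variety} (see Definition~\ref{def:X}). Such varieties occur in the supersingular loci of unitary Shimura varieties (\cite{VW}). We write $\deg\DL(V)$ for the degree in the Pl\"ucker embedding, and we give a new proof of the following result.

\begin{theorem}[{Li, \cite[Theorem 1.1]{Li}}]\label{thm:A}
For every prime power $q$ and every $d\ge0$,
\[
\deg\DL(V)=\prod_{i=1}^d\frac{1-q^{2i}}{1-q}.
\]
\end{theorem}

Li's proof expresses the Pl\"ucker class as a combination of special divisors, which are smaller Deligne--Lusztig varieties, and then inducts on $d$. To establish that expression it uses excess intersection and the Tate conjecture for $\DL(V)$, proved by Li--Zhang \cite{LZ}. Nakayama \cite{Nak} adapted this method to type ${}^2D_n$. Another proof of Theorem~\ref{thm:A}, phrased for the Fano scheme of $(d-1)$-planes in the Fermat hypersurface of degree $q+1$ in $\mathbb{P}^{2d}$, is due to Cheng \cite[Proposition 1.15]{Che}. It is part of his study of the special subvarieties of that scheme and their inductive structure (\cite[\S6]{Che}).

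Our proof, completed in \S\ref{sec:proofA}, needs neither special divisors nor cohomology, and has no induction over varieties. Let $\cQ$ be the universal quotient bundle on $\DL(V)$, which has rank $d$. We compute $c_d(\cQ)$ twice. A vector of length one in $V$ gives a section of $\cQ$ whose zeros are the Lagrangian subspaces of its orthogonal complement, so that
\[
\int c_d(\cQ)=\prod_{i=1}^d(1+q^{2i-1})
\]
(Proposition~\ref{prop:top}). On the other hand, the Whitney formula for $U^\perp\subseteq U\subseteq V$ gives
\[
\frac{1-q^{2i}}{1-q}\,c_i(\cQ)=(1+q^{2i-1})\,c_1(\cQ)\,c_{i-1}(\cQ)
\]
(Proposition~\ref{prop:rec}). When the two are compared, the factors $1+q^{2i-1}$ cancel and Theorem~\ref{thm:A} remains.

\begin{remark}
The description \eqref{eq:perp} of $U^\perp$ and the degree one part of the Whitney relation are in \cite[Lemma 2.8]{Li}. The new step is to solve this relation in all degrees. It is modelled on the use of $c(\mathbb{E})c(\mathbb{E}^*)=1$, for the Hodge bundle $\mathbb{E}$, in the tautological ring of the moduli space of abelian varieties (cf.\ \cite{vdG}). Lemma~\ref{lem:smooth} is known (\cite[Lemma 4.5]{VW}, \cite[\S2]{Che}), and the count in Lemma~\ref{lem:count} is classical (\cite{Seg}; see also \cite[Proposition 1.15]{Che}). We prove both, so that the only inputs from intersection theory are those in \S\ref{sec:notation}.
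\end{remark}

\subsection{Schubert calculus}
Li also expresses the degree through the Schubert classes $\sigma_\lambda$ of $\Gr_{d+1}(V)$, and compares the two formulas to obtain combinatorial identities (\cite[Corollary 1.4]{Li}).

\begin{theorem}[{Li, \cite[Theorem 1.3]{Li}}]\label{thm:B}
We have
\[
\deg\DL(V)=\sum_\lambda q^{|\lambda|}\int\sigma_\lambda\,\sigma_{\widehat\lambda'}\,\sigma_1^d .
\]
Here $\lambda$ runs over the partitions in the $d\times d$ square, $\widehat\lambda=(d-\lambda_d,\ldots,d-\lambda_1)$, and a prime denotes the conjugate partition.
\end{theorem}

For completeness we read this off from the same set-up in \S\ref{sec:schubert}. It plays no role in the proof of Theorem~\ref{thm:A}.

\subsection{Notation}\label{sec:notation}
We write $F$ for the absolute $q$-Frobenius of a $k$-scheme. For a matrix or vector $A$, we write $A^{(q)}$ for its entrywise $q$-th power and $A^\dagger$ for the transpose of $A^{(q)}$.

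Let $Y$ be a smooth projective $\kb$-scheme of pure dimension. Chern classes are taken in the rational Chow ring $\Ch^*(Y)_{\mathbb{Q}}$, and $\int$ is the degree of a zero-cycle. We use the following standard facts about a vector bundle $\cE$ of rank $r$ on $Y$ (\cite[\S3.2, \S14.1]{Ful}).
\begin{itemize}
\item[(C1)] (Whitney formula.) The polynomial $\sum_i c_i(\cE)t^i$ is multiplicative in short exact sequences.
\item[(C2)] We have $c_i(\cE^*)=(-1)^ic_i(\cE)$ and $c_i(F^*\cE)=q^ic_i(\cE)$. The latter follows from the splitting principle, since $F$ commutes with all morphisms and $F^*$ raises line bundles to the $q$-th power.
\item[(C3)] If the zero scheme $Z$ of a section of $\cE$ has pure codimension $r$, then $[Z]=c_r(\cE)$.
\end{itemize}

\section{Degrees of unitary Deligne--Lusztig varieties}

If $d=0$, then $\DL(V)$ is a point and both theorems are clear. From now on $d\ge1$.

\subsection{Hermitian spaces}
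Every nondegenerate $k/k_0$-hermitian space has an orthonormal basis, so it is isometric to some $k^n$ with the form $(x,y)=\sum_i x_iy_i^q$. The same formula defines a pairing on $\cO_S^n$ for any $k$-scheme $S$. For a subbundle $U\subseteq\cO_S^n$, put $U^\perp=\{x:(x,U)=0\}$.

Suppose that $Q=\cO_S^n/U$ has rank $d$. Locally $U=\ker A$ for a $d\times n$ matrix $A$ which has rank $d$ at every point. The vectors $u^{(q)}$ with $u\in U$ span $F^*U=\ker A^{(q)}$, and $U^\perp$ is the annihilator of this subbundle for the dot product $\sum_i x_iy_i$. Thus
\begin{equation}\label{eq:perp}
U^\perp\simeq(F^*Q)^*,
\end{equation}
and locally $U^\perp$ is spanned by the columns of $A^\dagger$. In particular
\begin{equation}\label{eq:matrix}
U^\perp\subseteq U\iff AA^\dagger=0 .
\end{equation}

\subsection{Unitary Deligne--Lusztig varieties and Lagrangian subspaces}

\begin{definition}\label{def:X}
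For $n\in\{2d,2d+1\}$, let $\DL(k^n)\subseteq\Gr_{n-d}(k^n)$ be the closed subscheme whose $S$-points are the subbundles $U\subseteq\cO_S^n$ of corank $d$ with $U^\perp\subseteq U$. Put $X_n=\DL(k^n)_\kb$. We identify $V$ with $k^{2d+1}$, so that $X_{2d+1}=\DL(V)_\kb$.
\end{definition}

\begin{lemma}\label{lem:smooth}
The scheme $X_n$ is smooth of pure dimension $d(n-2d)$.
\end{lemma}

\begin{proof}
The $d\times n$ matrices of rank $d$ form a Zariski locally trivial $\mathrm{GL}_d$-bundle over the Grassmannian. By \eqref{eq:matrix}, the preimage of $X_n$ is the zero fibre of $A\mapsto AA^\dagger$. As $q$-th powers have derivative zero, the differential of this map at $A$ is $B\mapsto BA^\dagger$. It is onto the space of $d\times d$ matrices, because $A^\dagger$ has a left inverse. So the preimage is smooth of pure dimension $dn-d^2$, and $X_n$ is smooth of pure dimension $dn-2d^2$.
\end{proof}

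\begin{lemma}\label{lem:count}
The scheme $X_{2d}$ consists of $\prod_{i=1}^d(1+q^{2i-1})$ reduced points.
\end{lemma}

\begin{proof}
It is finite and reduced by Lemma~\ref{lem:smooth}. Its points are the subspaces $U\subseteq\kb^{2d}$ with $U=U^\perp$. Since $U^\perp$ is the annihilator of $U^{(q)}$, such a subspace satisfies $U=U^{\perp\perp}=U^{(q^2)}$, so it is defined over $k$. We must therefore find the number $N_d$ of \emph{Lagrangian} subspaces $U=U^\perp$ of the hermitian space $k^{2d}$.

This space is isometric to $k^d\oplus k^d$ with the form $(x\oplus y,x'\oplus y')=(x,y')+(y,x')$. The vector $x\oplus y$ is isotropic if and only if $\Tr_{k/k_0}(x,y)=0$. For each $x\ne0$ this is one nontrivial $k_0$-linear condition on $y$, and for $x=0$ it always holds. So there are $(q^{2d}-1)(q^{2d-1}+1)$ nonzero isotropic vectors $v$. Each lies in $N_{d-1}$ Lagrangians, namely the preimages of those of $v^\perp/kv$. Each Lagrangian contains $q^{2d}-1$ such vectors. Hence $N_d=(1+q^{2d-1})N_{d-1}$, with $N_0=1$.
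\end{proof}

\subsection{Chern classes of the universal quotient bundle}
Let $X=X_{2d+1}$, which is smooth of pure dimension $d$ by Lemma~\ref{lem:smooth}. Let $\cU\subseteq\cO_X^{2d+1}$ be the universal subbundle, let $\cQ$ be the quotient, and write $c_i=c_i(\cQ)$.

\begin{proposition}\label{prop:top}
We have $\int c_d=\prod_{i=1}^d(1+q^{2i-1})$.
\end{proposition}

\begin{proof}
The last basis vector of $k^{2d+1}$ gives a global section of $\cQ$, which locally is the last column of $A$. By \eqref{eq:matrix}, its zero scheme is defined by $A=(A_0\mid 0)$ with $A_0A_0^\dagger=0$, so it is $X_{2d}$. Now apply Lemma~\ref{lem:count} and (C3).
\end{proof}

\begin{proposition}\label{prop:rec}
For $1\le i\le d$, we have in $\Ch^i(X)_{\mathbb{Q}}$
\[
\frac{1-q^{2i}}{1-q}\,c_i=(1+q^{2i-1})\,c_1c_{i-1}.
\]
\end{proposition}

\begin{proof}
Put $f(t)=\sum_i c_it^i$, and let $\ell$ be the first Chern class of the line bundle $\cU/\cU^\perp$. By \eqref{eq:perp} and (C2), the Chern polynomial of $\cU^\perp$ is $f(-qt)$. So (C1), applied to $\cU^\perp\subseteq\cU\subseteq\cO_X^{2d+1}$, gives
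\begin{equation}\label{eq:whitney}
f(-qt)\,(1+\ell t)\,f(t)=1 .
\end{equation}
The coefficient of $t$ shows that $\ell=(q-1)c_1$. Replacing $t$ by $-qt$ in \eqref{eq:whitney} gives
\[
f(q^2t)\,(1-q\ell t)\,f(-qt)=1 .
\]
We now have two expressions for the inverse of $f(-qt)$, and therefore
\[
(1+\ell t)\,f(t)=(1-q\ell t)\,f(q^2t).
\]
The coefficient of $t^i$ reads $c_i+\ell c_{i-1}=q^{2i}c_i-q^{2i-1}\ell c_{i-1}$, that is,
\[
(q^{2i}-1)\,c_i=(1+q^{2i-1})\,\ell\,c_{i-1}.
\]
Substitute $\ell=(q-1)c_1$ and divide by $q-1$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:A}}\label{sec:proofA}
The Pl\"ucker line bundle is $\det\cU^*\simeq\det\cQ$, so $\deg\DL(V)=\int c_1^d$. Applying Proposition~\ref{prop:rec} for $i=d,d-1,\ldots,1$ in turn, we get
\[
\prod_{i=1}^d\frac{1-q^{2i}}{1-q}\cdot\int c_d=\prod_{i=1}^d(1+q^{2i-1})\cdot\int c_1^d .
\]
By Proposition~\ref{prop:top}, the number $\int c_d$ equals the nonzero product on the right. Cancelling it proves the theorem. \qed

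\begin{example}
For $d=q=2$, the row space of $A$ identifies $X_5$ with the surface of lines on the Fermat cubic threefold, and $X_4$ with the $27$ lines on the Fermat cubic surface. Proposition~\ref{prop:rec} says that $15c_2=9c_1^2$. So $\deg X_5=15\cdot27/9=45$, the classical degree of the Fano surface of a cubic threefold.
\end{example}

\section{Schubert calculus}\label{sec:schubert}

\subsection{The class of $\DL(V)$}
Now let $\cQ$ be the universal quotient bundle on all of $\Gr_{d+1}(V)_\kb$, with Chern roots $x_1,\ldots,x_d$. By \eqref{eq:perp}, the scheme $X$ is the zero scheme of a map $(F^*\cQ)^*\to\cQ$. It has codimension $d^2$ by Lemma~\ref{lem:smooth}. As in \cite[\S1]{Che}, it follows from (C2) and (C3) that
\begin{equation}\label{eq:class}
[X]=c_{d^2}(F^*\cQ\otimes\cQ)=\prod_{i,j=1}^d(qx_i+x_j).
\end{equation}

\subsection{Proof of Theorem \ref{thm:B}}
The dual Cauchy identity for Schur polynomials (\cite[I.4, Example 5]{Mac}) states that $\prod_{i,j=1}^d(y_i+x_j)=\sum_\lambda s_{\lambda'}(y)s_{\widehat\lambda}(x)$, where $\lambda$ runs over the partitions in the $d\times d$ square. Giambelli's formula (\cite[\S14.7]{Ful}) states that $\sigma_\lambda=\det(c_{\lambda_i+j-i}(\cQ))=s_{\lambda'}(x)$. Taking $y=qx$ turns \eqref{eq:class} into $[X]=\sum_\lambda q^{|\lambda|}\sigma_\lambda\sigma_{\widehat\lambda'}$. Since $\sigma_1$ is the Pl\"ucker class, it remains to multiply by $\sigma_1^d$ and take degrees. \qed

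\end{document}
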